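\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal M}
\newcommand{\Sp}{\mathcal S}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ho}{\operatorname{Ho}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\Vopenka}{Vop\v enka}

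\begin{document}

\title[Automatic coherence of localizations]{Localization in the homotopy category --
Automatic coherence and its application}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 55P60; Secondary 55U35, 55P91, 03E55}
\keywords{localization, homotopy category, measurable cardinal, \Vopenka's principle}

\begin{abstract}
We answer Dror Farjoun's question on idempotent functors for functors defined only on the homotopy category. We prove that there is a proper class of measurable cardinals if and only if every idempotent monad on the homotopy category of spaces whose local spaces are closed under looping comes from a localization of the homotopy theory of spaces. As an application, \Vopenka's principle implies that every idempotent monad on the homotopy category of a combinatorial model category, liftable or not, is determined by a set of maps.
\end{abstract}

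\maketitle

\section*{Introduction}

The word localization has two meanings in homotopy theory. For J.~F.~Adams \cite{Adams} it meant an idempotent monad on the homotopy category. This is a class of local spaces together with maps $\eta\colon X\to LX$ into local spaces, such that
\[
\eta^*\colon [LX,Y]\longrightarrow [X,Y]
\]
is a bijection for every local $Y$. We call this an \emph{Adams localization}. The localizations $L_\Sigma$ of A.~K.~Bousfield and E.~Dror Farjoun with respect to a set of maps $\Sigma$ \cite{Farjoun-book} have two further properties. They are \emph{coherent}: the map of function complexes $\hom(LX,Y)\to\hom(X,Y)$ is a weak equivalence for local $Y$. And they are determined by a \emph{set} of maps. One would like to know to what extent these properties follow from idempotence.

Dror Farjoun \cite{Farjoun-v1} asked about the second property, for homotopy idempotent functors defined on the category of spaces itself. C.~Casacuberta, D.~Scevenels and J.~Smith \cite{CSS} showed that under \Vopenka's principle every such functor is some $L_\Sigma$. Casacuberta and B.~Chorny \cite{ChC} extended this to simplicial combinatorial model categories. Chorny \cite{Chorny} showed, without additional axioms, that it fails for the equivariant model category of diagrams, which is not cofibrantly generated. A.~Prze\'zdziecki \cite{Prz} proved that \Vopenka's principle is necessary. Later work determined the large cardinals that suffice for definable classes \cite{BCMR} and the strength of the existence of localizations with respect to classes \cite{CG}, and treated the stable case \cite{CGR}.

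The affirmative answers to Dror Farjoun's question start from a functor on a model, or from orthogonality in terms of function complexes, so that coherence is available from the outset. They do not apply to Adams localizations, and in fact an Adams localization need not be coherent (Example~\ref{linear}). An obvious necessary condition is that the loop spaces of local spaces be local. For spectra this condition is also sufficient, since the components of a function complex are all equivalent. For spaces it controls only the components of the constant maps; compare the criterion of Casacuberta and J.~L.~Rodr\'\i guez \cite{CR}, which involves half-smash products with all the spheres. Our main result is that the sufficiency of this condition is equivalent to a large cardinal axiom.

\begin{thmA}
The following statements are equivalent.
\begin{enumerate}
\item There is a proper class of measurable cardinals.
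\item Every Adams localization of spaces whose local spaces are closed under taking loop spaces is coherent.
\item Every Adams localization of pointed connected spaces whose local spaces are closed under $\Omega_0$, the identity component of the loop space, is coherent.
\item For every Adams localization of spaces, every pointed space $X$ and every pointed local space $Y$, the map of pointed homotopy classes $[LX,Y]_*\to[X,Y]_*$ is a bijection.
\end{enumerate}
\end{thmA}

In the works quoted above, large cardinals bound the size of a class. Here they produce homotopies. The same technique settles the question about sets of maps with no coherence assumption at all.

\begin{thmB}
The following statements are equivalent.
\begin{enumerate}
\item \Vopenka's principle.
\item For every combinatorial model category $\M$ and every Adams localization of $\M$ there is a set of maps $\Sigma$ such that an object $Y$ is local if and only if $[f,Y]$ is a bijection for all $f\in\Sigma$.
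\item Every Adams localization of spaces whose local spaces are closed under taking loop spaces is isomorphic to $L_\Sigma$ for some set of maps $\Sigma$.
\end{enumerate}
\end{thmB}

The new implications in Theorem~B are those starting from (1); the converses rest on \cite{Prz}. Thus, under \Vopenka's principle, the localizations of Bousfield and Dror Farjoun are exactly the idempotent monads on the homotopy category whose image is closed under $\Omega$.

Statement (2) of Theorem~B is not a formal consequence of the theory of accessible categories. No set of spaces detects isomorphisms in the unpointed homotopy category \cite{Heller, AC}, so the dual statement for colocalizations fails already for the identity functor. Chorny's example shows that local presentability of $\M$ alone is not enough either.

\subsection*{Organization of the paper}
In the first section we prove the technical result behind both theorems. It says that every self-homotopy of a map $X\to Y$ into a local object extends over $LX$, up to an error which is central in a strong sense. The proof compares limits along two ultrafilters. In the second section we remove the error for spaces and, more generally, for spaces with a group action. The third section contains the examples which complete the proof of Theorem~A. Theorem~B is proved in the last section.

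We work in G\"odel--Bernays set theory with global choice. Spaces are simplicial sets, unpointed unless we say otherwise. We write $\hom(\,\cdot\,,\,\cdot\,)$ for the simplicial function complex, $\hom_*$ for its pointed version, and $[\,\cdot\,,\,\cdot\,]$ for morphisms in the homotopy category.

\section{Extension of homotopies over a localization}\label{sec-loops}

In this section $\M$ is a simplicial model category whose underlying category is locally presentable. It need not be cofibrantly generated.

\subsection{Preliminaries on local objects and local equivalences}

\begin{definition}
An \emph{Adams localization} of $\M$ is an idempotent monad $(L,\eta)$ on $\Ho\M$ or, equivalently, a full reflective subcategory of $\Ho\M$ closed under isomorphisms. The objects of this subcategory are called \emph{local}.
\begin{itemize}
\item A map $f$ is an \emph{$L$-equivalence} if $[f,Y]$ is a bijection for every local $Y$.
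\item A fibrant object $Y$ is \emph{strongly local} if $\hom(f,Y)$ is a weak equivalence for every $L$-equivalence $f$ between cofibrant objects.
\item $L$ is \emph{coherent} if every fibrant local object is strongly local.
\end{itemize}
\end{definition}

It suffices to test strong locality on cofibrations, or on representatives of the maps $\eta_X$. Coherence means that the local objects form a reflective subcategory of the underlying $\infty$-category of $\M$ \cite[5.2.7]{Lurie}.

Local objects are closed under products and retracts. In particular, if $[\eta_Y,Y]$ is surjective, then $Y$ is a retract of $LY$ and is local. Hence strongly local objects are local. They are also closed under homotopy limits.

\begin{example}\label{linear}
Let $k$ be a prime field and $n\geq 2$. For every $k$-vector space $V$ we have $[X,K(V,n)]=\Hom(H_n(X;k),V)$ and $H_n(K(V,n);k)=V$. Hence $LX=K(H_n(X;k),n)$ is an Adams localization of spaces. It is not coherent, since $\Omega K(k,n)$ is not local.
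\end{example}

We claim no novelty for this example. It shows that the remark in \cite{CGMV}, that under \Vopenka's principle localizations on a homotopy category come from $f$-localizations, has to be read with the hypotheses of \cite{ChC}.

\subsection{Limits along ultrafilters}
The following property of ultrapowers is standard.

\begin{lemma}\label{ultra}
For every object $Y$ of $\M$ there is a cardinal $\mu(Y)$ with the following property. If $\U$ is a $\mu(Y)$-complete ultrafilter on a set $J$, then there is a map $\lambda\colon Y^J\to Y$ such that $\lambda\circ(w_j)_{j\in J}=w$ whenever $w,w_j\colon W\to Y$ are maps with $w_j=w$ for $\U$-almost all $j$.
\end{lemma}

\begin{proof}
Let $\M$ be locally $\nu$-presentable. Choose $\mu(Y)\geq\nu$ greater than the cardinality of $\M(A,Y)$ for every $\nu$-presentable $A$. The colimit $Y^J/\U$ of the objects $Y^{J'}$, $J'\in\U$, along the projections is $\nu$-directed. For $\nu$-presentable $A$ the set $\M(A,Y^J/\U)$ is therefore the ultrapower of $\M(A,Y)$, which coincides with $\M(A,Y)$ by the completeness of $\U$. So the diagonal $Y\to Y^J/\U$ is an isomorphism. Take for $\lambda$ the composite $Y^J\to Y^J/\U\cong Y$.
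\end{proof}

\subsection{The extension theorem}\label{setup}
Let $L$ be an Adams localization of $\M$. Let $f\colon X\to X'$ be an $L$-equivalence which is a cofibration between cofibrant objects, and let $Y$ be a fibrant local object. Fix $\varphi'\colon X'\to Y$ and put
\[
\varphi=\varphi'f,\qquad \Gamma=\pi_1(\hom(X,Y),\varphi),\qquad
\Gamma_0=f^*\pi_1(\hom(X',Y),\varphi')\subseteq\Gamma .
\]
Thus $\Gamma_0$ consists of the self-homotopies of $\varphi$ which extend to self-homotopies of $\varphi'$.

Let $i\colon X\to Z$ be a cofibration with a retraction $\rho\colon Z\to X$. The group $\Gamma$ acts on the set $P$ of components of the fibre over $\varphi$ of the fibration $\hom(Z,Y)\to\hom(X,Y)$. Let $N\subseteq\Gamma$ be the kernel of this action.

\begin{theorem}\label{key}
If there is a proper class of measurable cardinals, then $\Gamma=\Gamma_0N$.
\end{theorem}

\begin{proof}
The element $p_0=[\varphi\rho]\in P$ is fixed by $\Gamma$, because $\rho^*$ is a section of the fibration. Choose measurable cardinals $\kappa_1<\kappa_2$ greater than $|\Gamma|$ and $\mu(Y)$. Let $A$ and $B$ be disjoint sets of cardinalities $\kappa_1$ and $\kappa_2$. Let $\U$ and $\V$ be non-principal ultrafilters on $A$ and $B$ which are $\kappa_1$-complete and $\kappa_2$-complete, respectively. Put $I=(A\sqcup B)\times P$. Let $Z_I$ be the coproduct under $X$ of $I$ copies of $Z$, and let $Z'_I=Z_I\amalg_X X'$.

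\emph{Step 1: maps out of $Z_I$ and $Z'_I$.}
Represent each $p\in P$ by a map $Z\to Y$ extending $\varphi$. Then every $b\in P^I$ determines a map $z_b\colon Z_I\to Y$ and, together with $\varphi'$, a map $z'_b\colon Z'_I\to Y$. Denote their homotopy classes by $\cl b$ and $\cl b'$. The fibrations
\[
\hom(Z_I,Y)\to\hom(X,Y),\qquad \hom(Z'_I,Y)\to\hom(X',Y)
\]
have the same fibre over $\varphi$ and $\varphi'$. Its set of components is $P^I$, with the diagonal action. Consequently, the classes in $[Z_I,Y]$ lying over $[\varphi]$ are the $\cl b$, and they correspond to the $\Gamma$-orbits in $P^I$. The classes in $[Z'_I,Y]$ lying over $[\varphi']$ are the $\cl b'$, and they correspond to the $\Gamma_0$-orbits.

\emph{Step 2: a natural section.}
Represent the unit by a map $Z_I\to LZ_I$ with fibrant codomain. Its restriction to $X$ extends over $X'$, since $f$ is a cofibration and an $L$-equivalence. So the unit extends to a map $t\colon Z'_I\to LZ_I$. For local $T$ the composite
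\[
\sigma\colon [Z_I,T]\cong[LZ_I,T]\xrightarrow{\ t^*\ }[Z'_I,T]
\]
is a section of the restriction map, and it is natural in $T$. Since $[f,Y]$ is injective, $\sigma\cl b$ lies over $[\varphi']$. By Step~1, for every $b\in P^I$ there is $c\in\Gamma$ with $\sigma\cl b=\cl{cb}'$.

\emph{Step 3: the section is continuous.}
Let $J$ be a set with a $\mu(Y)$-complete ultrafilter. Say that a family $(b_j)_{j\in J}$ in $P^I$ \emph{converges} to $b$ if each coordinate of $b_j$ equals the corresponding coordinate of $b$ for almost all $j$. We claim that in this case, for any $c\in\Gamma$,
\begin{equation}\label{cont}
\sigma\cl{b_j}=\cl{cb_j}'\ \text{ for all } j\in J
\quad\Longrightarrow\quad \sigma\cl b=\cl{cb}'.
\end{equation}
Indeed, $Y^J$ is local. By naturality with respect to the projections, $\sigma$ takes the class of $(z_{b_j})_j\colon Z_I\to Y^J$ to the class of $(z'_{cb_j})_j\colon Z'_I\to Y^J$. The map $\lambda$ of Lemma~\ref{ultra} satisfies $\lambda\circ(z_{b_j})_j=z_b$ and $\lambda\circ(z'_{cb_j})_j=z'_{cb}$, as one checks on each copy of $Z$ and on $X'$. Naturality with respect to $\lambda$ gives \eqref{cont}.

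\emph{Step 4: comparison of two limits.}
For $g\in\Gamma$ and $\alpha\in A\sqcup B$, let $e_\alpha(g)\in P^I$ have the value $gp$ at $(\alpha,p)$ for each $p\in P$, and the value $p_0$ elsewhere. Since $p_0$ is fixed, $c\,e_\alpha(g)=e_\alpha(cg)$. In particular $\cl{e_\alpha(g)}$ does not depend on $g$. Let $H=\Gamma_0N$; this is a subgroup, since $N$ is normal. By Step~1,
\begin{equation}\label{coset}
\cl{e_\alpha(c)}'=\cl{e_\alpha(d)}'\quad\Longrightarrow\quad c\in Hd .
\end{equation}
Choose $d_\alpha\in\Gamma$ with $\sigma\cl{e_\alpha(1)}=\cl{e_\alpha(d_\alpha)}'$. As $|\Gamma|<\kappa_1$, there are $d,d'\in\Gamma$ such that $d_\alpha=d$ for $\U$-almost all $\alpha\in A$ and $d_\beta=d'$ for $\V$-almost all $\beta\in B$.

Now fix $g\in\Gamma$. For $\alpha\in A$ and $\beta\in B$, let $b_{\alpha\beta}\in P^I$ agree with $e_\alpha(1)$ on $A\times P$ and with $e_\beta(g)$ on $B\times P$. Choose $c_{\alpha\beta}\in\Gamma$ with $\sigma\cl{b_{\alpha\beta}}=\cl{c_{\alpha\beta}b_{\alpha\beta}}'$. For each $\alpha$ the function $\beta\mapsto c_{\alpha\beta}$ has a constant value $c_\alpha$ on some $B_\alpha\in\V$. The function $\alpha\mapsto c_\alpha$ has a constant value $c$ on some $A'\in\U$. Since $\kappa_1<\kappa_2$, the set $B'=\bigcap_{\alpha\in A}B_\alpha$ belongs to $\V$. Thus
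\[
\sigma\cl{b_{\alpha\beta}}=\cl{c\,b_{\alpha\beta}}'\qquad\text{for all }(\alpha,\beta)\in A'\times B'.
\]
For fixed $\alpha\in A'$ the family $(b_{\alpha\beta})_{\beta\in B'}$ converges to $e_\alpha(1)$, because $\V$ is non-principal. Similarly, for fixed $\beta\in B'$ the family $(b_{\alpha\beta})_{\alpha\in A'}$ converges to $e_\beta(g)$. By \eqref{cont},
\[
\sigma\cl{e_\alpha(1)}=\cl{e_\alpha(c)}',\qquad
\sigma\cl{e_\beta(1)}=\sigma\cl{e_\beta(g)}=\cl{e_\beta(cg)}'.
\]
Take $\alpha\in A'$ with $d_\alpha=d$ and $\beta\in B'$ with $d_\beta=d'$. Then \eqref{coset} gives $c\in Hd$ and $cg\in Hd'$, so $g\in d^{-1}Hd'$. The elements $d$ and $d'$ do not depend on $g$. Hence $\Gamma=d^{-1}Hd'$, and $H=\Gamma$.
\end{proof}

\begin{remark}
For $Z=X\otimes S^1$ the set $P$ is $\Gamma$ with the conjugation action. So $\Gamma$ is generated by $\Gamma_0$ and its centre. In Example~\ref{linear} one always has $N=\Gamma$, while $\Gamma_0$ may be a proper subgroup.
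\end{remark}

\section{Coherence of localizations of spaces and of $G$-spaces}\label{sec-coherence}

Throughout this section we assume that there is a proper class of measurable cardinals.

\subsection{A criterion for strong locality}
Let $G$ be a discrete group. Let $\Sp^G$ be the category of $G$-spaces, with weak equivalences and fibrations detected on the fixed points of all subgroups. Its cofibrations are the monomorphisms. Write $\Map(B,Y)$ for the space of all maps with the conjugation action, so that $\hom(X,\Map(B,Y))=\hom(X\times B,Y)$.

A $G$-map $\psi\colon B\to Y$ is a fixed vertex of $\Map(B,Y)$. For fibrant $Y$ we denote by $\Omega^k_\psi Y$ the $G$-space of $k$-fold loops in $\Map(B,Y)$ based at $\psi$. By a \emph{point} of $Y$ we mean a $G$-map $y\colon G/H\to Y$ from an orbit. If $G$ is trivial, then $\Omega^k_yY$ is the usual iterated loop space.

\begin{theorem}\label{coherence}
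Let $L$ be an Adams localization of $\Sp^G$ and let $Y$ be a fibrant local $G$-space. If $\Omega^k_yY$ is local for every point $y$ and every $k\geq1$, then $Y$ is strongly local.
\end{theorem}

Call a fibrant local $G$-space $Y$ \emph{good} if $\Omega_\psi Y$ is strongly local for every $G$-map $\psi\colon B\to Y$.

\begin{lemma}\label{good}
A $G$-space $Y$ satisfying the hypotheses of Theorem~\ref{coherence} is good.
\end{lemma}

\begin{proof}
Let $y$ be a point and $f$ an $L$-equivalence. The map $\hom(f,\Omega_yY)$ is a loop map. On $\pi_k$ at the base point, $k\geq0$, it induces the bijection $[f,\Omega_y^{k+1}Y]$. Hence it is a weak equivalence, and $\Omega_yY$ is strongly local.

The functor $(B,\psi)\mapsto\Omega_\psi Y$ on $G$-spaces over $Y$ preserves weak equivalences. It takes colimits to limits and cofibrations to fibrations. Every $B$ is built from cells $G/H\times\Delta^n$, each weakly equivalent to an orbit, and strongly local objects are closed under homotopy limits. The assertion follows for finite-dimensional $B$ by induction on the dimension, and then for all $B$ by passing to the limit over the skeleta.
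\end{proof}

\begin{lemma}\label{central}
In the notation of \ref{setup}, with $\M=\Sp^G$, every element of $\Gamma$ is the product of an element of $\Gamma_0$ and an element of the form $(\id,\varphi)^*\gamma$, where $\gamma\in\pi_1(\hom(X\times Y,Y),\pr_2)$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{key} to the graph $i=(\id,\varphi)\colon X\to X\times Y$, with the retraction $\pr_1$. The projection $\pr_2$ extends $\varphi$, so it defines an element of $P$. Every element of $N$ fixes it, and therefore lifts to a loop based at $\pr_2$.
\end{proof}

\begin{lemma}\label{connected}
Let $Y$ be good. Then the fibration $\hom(f,Y)$ has non-empty connected fibres for every cofibration $f$ which is an $L$-equivalence. Moreover, the free loop space $Y^{S^1}$ is good.
\end{lemma}

\begin{proof}
The map $\hom(f,Y)$ is bijective on components, so for the first claim we have to show that $\Gamma_0=\Gamma$ for every $\varphi'$. Let $\gamma$ be as in Lemma~\ref{central}. We have
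\[
\pi_1(\hom(X\times Y,Y),\pr_2)=[X,\Omega_{\id}Y],
\]
and $\Omega_{\id}Y$ is local. Hence $\gamma=(f\times\id)^*\gamma'$ for some $\gamma'\in\pi_1(\hom(X'\times Y,Y),\pr_2)$. It follows that $(\id,\varphi)^*\gamma=f^*(\id,\varphi')^*\gamma'$ belongs to $\Gamma_0$. Thus $\Gamma_0=\Gamma$.

Since $\hom(f,Y)$ is surjective on $\pi_0$ and on all fundamental groups, the map $\hom(f,Y^{S^1})=\hom(f,Y)^{S^1}$ is surjective on components. Taking for $f$ the unit of $Y^{S^1}$, we see that $Y^{S^1}$ is local. Finally, if $\psi\colon B\to Y^{S^1}$ has the adjoint $\tilde\psi\colon B\times S^1\to Y$, then $\Omega_\psi(Y^{S^1})=\Omega_{\tilde\psi}Y$ is strongly local.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{coherence}]
Let $T^k=(S^1)^k$. By Lemmas~\ref{good} and~\ref{connected}, $Y^{T^k}$ is good for all $k\geq0$. Let $f$ be a cofibration and an $L$-equivalence, and let $F$ be a fibre of $\hom(f,Y)$. Then $F^{T^k}$ is a fibre of $\hom(f,Y^{T^k})$, so it is non-empty and connected. The cases $k=0,1$ show that $F$ is simply connected.

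Suppose that $F$ is $(k-1)$-connected, $k\geq2$. The composite of any map $S^k\to F$ with a map $T^k\to S^k$ of degree one is null-homotopic. By the Hurewicz theorem $\pi_kF=0$. Hence $F$ is contractible.
\end{proof}

\subsection{Consequences for spaces}

\begin{proof}[Proof of Theorem A, $(1)\Rightarrow(2)\Rightarrow(3)$ and $(1)\Rightarrow(4)$]
The implication $(1)\Rightarrow(2)$ is Theorem~\ref{coherence} for the trivial group.

The implication $(2)\Rightarrow(3)$ does not use large cardinals. Let $L$ be as in (3), and let $\D$ be the class of spaces all of whose components are local. For pointed connected $X$ and local $Y$, the bijection $[LX,Y]_*\to[X,Y]_*$ is $\pi_1Y$-equivariant, so it induces a bijection of free homotopy classes. Hence applying $L$ to each component defines a reflection of the unpointed homotopy category onto $\D$. The class $\D$ is closed under loop spaces. By (2), $\hom(LX,Y)\to\hom(X,Y)$ is a weak equivalence. Passing to the fibres of the evaluation at the base point, we obtain the same for $\hom_*$.

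For $(1)\Rightarrow(4)$ we use the notation of \ref{setup}, with $f$ representing $\eta_X$. Let $x$ be the base point of $X$. Evaluation makes $\hom(f,Y)$ a map of fibrations over $Y$ which is bijective on the components of the total spaces. To see that it is bijective on the components of the fibres, it suffices to show that $\Gamma_0$ and $\Gamma$ have the same image in $\pi_1(Y,\varphi(x))$, for every $\varphi'$. Let $\gamma$ be as in Lemma~\ref{central}, and let $\gamma_x\in\pi_1(\hom(Y,Y),\id)$ be its restriction to $\{x\}\times Y$. The element $\varphi^*\gamma_x=f^*\varphi'^*\gamma_x$ lies in $\Gamma_0$, and it has the same value at $x$ as $(\id,\varphi)^*\gamma$. Lemma~\ref{central} concludes the proof.
\end{proof}

The hypothesis on loop spaces holds automatically in a classical situation, the extension of localization at a set of primes beyond nilpotent spaces (see \cite{CP}).

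\begin{corollary}
Let $L$ be an Adams localization of pointed connected spaces whose unit on nilpotent spaces is the usual localization at a set of primes. Then $L$ is coherent.
\end{corollary}

\begin{proof}
If $q$ is an inverted prime, then the map $S^k\to S^k$ of degree $q$ is an $L$-equivalence. Hence the higher homotopy groups of a local space $Y$ are uniquely $q$-divisible, and the nilpotent space $\Omega_0Y$ is local. Apply statement (3) of Theorem~A.
\end{proof}

\section{Examples of incoherent localizations when the measurable cardinals are bounded}\label{sec-examples}

We now assume that the measurable cardinals form a set, and we show that statements (3) and (4) of Theorem~A fail. The use of such an assumption to control homomorphisms out of a product goes back to J.~{\L}o\'s, and was applied to localizations in \cite{CSS}.

\subsection{A rigid simple group}
The Mathieu group $M_{11}$ is simple and has trivial Schur multiplier. R.~G\"obel and S.~Shelah \cite[Main Theorem~1.3]{GS} constructed, without additional axioms, arbitrarily large simple groups $S$ with the following properties:
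\begin{itemize}
\item if $1\neq g\in S$, then every element of $S$ is a product of at most four conjugates of $g$;
\item every monomorphism $S\to S$ is an inner automorphism;
\item $S$ contains $M_{11}$, and every subgroup isomorphic to $M_{11}$ has trivial centralizer.
\end{itemize}
These groups contain elements of infinite order \cite[Construction~3.4(i)]{GS}. Fix such a group $S$ with no measurable cardinal above $|S|$. Write $c_g$ for conjugation by $g$.

\begin{lemma}\label{slender}
For every set $I$, the group $S^I$ is normally generated by the diagonal image of $M_{11}$. Every non-trivial homomorphism $h\colon S^I\to S$ has the form $c_g\pr_i$ for a unique pair $(g,i)\in S\times I$.
\end{lemma}

\begin{proof}
Let $x\in S^I$ have support $J$. We claim that its normal closure is $S^J$. Choose $z\in S^J$ such that $x'=[x,z]$ also has support $J$. For every $J'\subseteq J$ the restriction $x'|_{J'}=[x,z|_{J'}]$ lies in the normal closure of $x$. Given $y\in S^J$, partition $J$ into sets $J_0,\dots,J_4$ so that $y(i)$ is a product of exactly $m$ conjugates of $x'(i)$ for $i\in J_m$. Then $y|_{J_m}$ is a product of $m$ conjugates of $x'|_{J_m}$. This proves the claim and the first assertion.

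It follows that $h$ is non-trivial on the diagonal copy of $S$, so it restricts there to some $c_g$. In particular $h$ is onto. For $J\subseteq I$, the images of $S^J$ and $S^{I\setminus J}$ are commuting normal subgroups which generate $S$, so exactly one of them is trivial. Thus $\U=\{J\mid h(S^{I\setminus J})=1\}$ is an ultrafilter. By the claim, $\ker h$ consists of the elements which are equal to $1$ almost everywhere.

Every element of $S^I$ is congruent to a diagonal element modulo $\ker h$. So every function $I\to S$ is constant almost everywhere, and $\U$ is $|S|^+$-complete. If $\U$ were non-principal, its completeness would be a measurable cardinal above $|S|$. Hence $\U$ is principal and $h=c_g\pr_i$. Uniqueness holds since $S$ has trivial centre.
\end{proof}

\begin{example}\label{unpointed}
For a connected space $X$, let $I$ be the set of conjugacy classes of non-trivial homomorphisms $\pi_1X\to S$. A choice of representatives gives a map $X\to LX=K(S^I,1)$. By Lemma~\ref{slender} it induces a bijection on free homotopy classes of maps into $K(S,1)$, hence into every $K(S^J,1)$. Applying this construction to each component, we obtain an Adams localization whose local spaces are the disjoint unions of spaces $K(S^J,1)$. Their loop spaces are homotopy discrete, hence local.

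For $X=S^1$ the map $[LX,K(S,1)]_*\to[X,K(S,1)]_*=S$ takes $c_g\pr_i$ to $c_g(s_i)$, where $s_i\neq 1$ is the chosen representative of the class $i$. The pairs $(1,i)$ and $(s_i,i)$ have the same image. So statement (4) of Theorem~A fails.
\end{example}

\subsection{A pointed example}
To refute statement (3) we combine this example with a twisted version of Example~\ref{linear}. The following modules will replace vector spaces.

A module is \emph{nonsingular} if no non-zero element is annihilated by an essential left ideal. Let $\E$ be the class of nonsingular injective left $\Q S$-modules. It is closed under products. Every module $V$ has a reflection $V\to E(V)$ in $\E$, namely the injective hull of the quotient of $V$ by its second singular submodule. Indeed, this hull is nonsingular, while the kernel and the cokernel of $V\to E(V)$ admit no non-zero maps to nonsingular modules; see \cite[\S7]{Lam}.

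\begin{lemma}\label{modules}
The class $\E$ contains a non-zero module. For every $E\in\E$ we have $H^*(S;E)=0$ and $H_0(S;E)=0$.
\end{lemma}

\begin{proof}
The ring $\Q S$ is nonsingular by the usual argument with the involution $g^*=g^{-1}$, for which $aa^*=0$ implies $a=0$. Namely, let $x\neq0$. If $a=bx^*$ and $ax=0$, then $aa^*=axb^*=0$. So the annihilator of $x$ meets $\Q S\,x^*$ trivially and is not essential. Hence the injective hull of $\Q S$ belongs to $\E$.

The higher cohomology of $E$ vanishes by injectivity. The augmentation ideal is essential, as it has codimension one and all non-zero left ideals are infinite-dimensional. Hence $E^S=0$. If $s\in S$ has infinite order, then $s-1$ is not a zero divisor, so $E=(s-1)E$ by injectivity.
\end{proof}

Call a group \emph{reduced} if it has no subgroup isomorphic to $M_{11}$. Reduced groups are closed under subgroups, products and extensions, and include the abelian groups. Hence every group $\pi$ has a least normal subgroup $R$ with $\pi/R$ reduced, and $R$ is perfect. Let $\T$ be the class of pointed connected spaces $T$ with $\pi_1T$ reduced and $\pi_kT=0$ for $k>2$.

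For $E\in\E$, let $Y(E)\to K(S,1)$ be the Borel construction on $K(E,2)$, with its zero section. The space of pointed lifts of a pointed map $X\to K(S,1)$ to $Y(E)$ has the homotopy groups $\pi_k=H^{2-k}(X,*\,;E)$, with local coefficients. Its set of components is therefore $H^2(X;E)$.

The group $S^I$ is perfect by Lemma~\ref{slender}. Put $H_I=H_2(S^I;\mathbb Z)$ and $C_I=K(H_I,2)$, and let $K(S^I,1)\to C_I$ classify the universal central extension $U_I$ of $S^I$. Let $\D$ be the class of spaces equivalent to a homotopy pullback
\begin{equation}\label{pullback}
Z=T\times^h_{C_I}\prod_{i\in I}Y(E_i),
\end{equation}
where $I$ is a set, $E_i\in\E$, $T\in\T$, and $T\to C_I$ is any pointed map. The homotopy fibre $F$ of $Z\to T$ is the Borel construction for the action of $U_I$ on $K(\prod E_i,2)$. In particular $Z$ is connected.

\begin{proposition}\label{pointed}
The class $\D$ is reflective in the homotopy category of pointed connected spaces and is closed under $\Omega_0$. The corresponding Adams localization is not coherent.
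\end{proposition}

\begin{proof}
Taking $I=\emptyset$ shows that $\T\subseteq\D$. For $Z\in\D$ the space $\Omega_0Z=K(\pi_2Z,1)$ lies in $\T$. So $\D$ is closed under $\Omega_0$.

Let $X$ be pointed and connected, let $\pi=\pi_1X$, and let $R\subseteq\pi$ be as above. Let $T$ be the second Postnikov section of the plus-construction of $X$ with respect to $R$. The map $X\to T$ induces a weak equivalence on $\hom_*(\,\cdot\,,T')$ for every $T'\in\T$.

Choose representatives $\varphi_i$, $i\in I$, for the conjugacy classes of homomorphisms $\pi\to S$ which are non-trivial on $R$. Let $X_i\to X$ be the principal $S$-covering defined by $\varphi_i$. For $E\in\E$, injectivity gives
\begin{equation}\label{uct}
H^2(X;\varphi_i^*E)=\Hom_{\Q S}(H_2(X_i;\Q),E).
\end{equation}
Put $E_i=E(H_2(X_i;\Q))$. The reflection map is a class in $H^2(X;\varphi_i^*E_i)$, which gives a map $X\to Y(E_i)$. Since $C_I\in\T$, the composite $X\to\prod Y(E_i)\to C_I$ factors through $T$. We obtain a space $Z$ as in \eqref{pullback} and a map $\eta\colon X\to Z$.

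\emph{Claim 1: $\hom_*(\eta,T')$ is a weak equivalence for all $T'\in\T$.}
The diagonal map $M_{11}\to S^I$ lifts to $U_I$, since $M_{11}$ has trivial Schur multiplier. The image of the lift normally generates $U_I$, because by Lemma~\ref{slender} the quotient by its normal closure is both abelian and perfect. So every homomorphism from $\pi_1F=U_I$ to a reduced group is trivial. Furthermore $H_1(F)=H_2(F)=0$, since $H_1(U_I)=H_2(U_I)=0$ and $\prod E_i$ has no coinvariants by Lemma~\ref{modules}. Hence $\hom_*(F,T')$ is contractible. It follows that $Z\to T$ induces a weak equivalence on $\hom_*(\,\cdot\,,T')$. So does $X\to T$, and hence so does $\eta$.

\emph{Claim 2: the homomorphisms $\pi_1Z\to S$ are those which factor through $\pi/R$ and the $c_g\pr_i$. Restriction to $\pi$ is a bijection onto $\Hom(\pi,S)$.}
The group $\pi_1Z$ is a central extension of $\pi/R\times S^I$, and its quotient by the image of $U_I$ is $\pi/R$. Suppose that $h\colon\pi_1Z\to S$ does not factor through $\pi/R$. Then the image of $h$ contains a copy of $M_{11}$, so $h$ kills the centre. Thus $h$ factors through $\pi/R\times S^I$ and is non-trivial on $S^I$. By Lemma~\ref{slender} it equals some $c_g\pr_i$ on $S^I$, and then it is trivial on the commuting factor $\pi/R$.

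The restriction of $c_g\pr_i$ to $\pi$ is $c_g\varphi_i$. The group $\varphi_i(\pi)$ is not reduced, so its centralizer is trivial. Hence the $c_g\varphi_i$ run exactly once through the homomorphisms which are non-trivial on $R$. This proves the claim.

\emph{Claim 3: $\eta$ induces an isomorphism on $H^2(\,\cdot\,;h^*E)$ for all $h\colon\pi_1Z\to S$ and $E\in\E$.}
If $h$ factors through $\pi/R$, then both groups equal $H^2(T;h^*E)$. For $X$ this holds by the construction of $T$, and for $Z$ because $H_1(F)=H_2(F)=0$.

Otherwise we may assume that $h=\pr_i$. Let $B$ be obtained from \eqref{pullback} by replacing $Y(E_i)$ with $K(S,1)$. The homotopy fibre of $B\to T\times\prod_{j\neq i}Y(E_j)$ is $K(S',1)$, where $S'$ is a central extension of $S$ by $H_I$. Each $S$-module $H^q(H_I;E)$ is a product of copies of $E$. So $H^*(S';E)=0$ by Lemma~\ref{modules}, and therefore $H^*(B;E)=0$. The Serre spectral sequence of $K(E_i,2)\to Z\to B$ now gives
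\begin{equation}\label{cohZ}
H^1(Z;\pr_i^*E)=0,\qquad H^2(Z;\pr_i^*E)=\Hom_{\Q S}(E_i,E).
\end{equation}
The second identification is natural in $E$, and the identity of $E_i$ corresponds to the class of the projection $Z\to Y(E_i)$. Under \eqref{uct} and \eqref{cohZ}, the map $\eta^*$ is therefore restriction along the reflection $H_2(X_i;\Q)\to E_i$, which is a bijection.

We can now show that $\eta$ is a reflection. Let $Z'=T'\times^h_{C_J}\prod_{j\in J}Y(E'_j)$ belong to $\D$, and put $Z'_0=T'\times^h_{C_J}K(S^J,1)$. By Claims 1 and 2, $\hom_*(\eta,Z'_0)$ is a weak equivalence. For any pointed connected $W$, the set of components of a homotopy fibre of $\hom_*(W,Z')\to\hom_*(W,Z'_0)$ is the product of the twisted groups $H^2(W;E'_j)$. By Claim~3, $\eta$ induces bijections on these sets. Hence $[Z,Z']_*\to[X,Z']_*$ is a bijection.

Finally, let $0\neq E\in\E$. The space $Y(E)$ lies in $\D$: take $I$ to be a singleton and $T=C_I$. Let $X=K(S,1)\vee S^1$. The homomorphism $\pi_1X\to S$ which collapses the circle may be taken as one of the $\varphi_i$. Since $H^*(S;E)=0$, we have $H^1(X;\varphi_i^*E)\cong E\neq0$. If $\hom_*(\eta,Y(E))$ were a weak equivalence, then the composite
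\[
H^1(Z,*\,;\pr_i^*E)\longrightarrow H^1(X,*\,;\varphi_i^*E)\longrightarrow H^1(X;\varphi_i^*E)
\]
would be onto. But it factors through $H^1(Z;\pr_i^*E)$, which vanishes by \eqref{cohZ}.
\end{proof}

\begin{proof}[End of the proof of Theorem A]
If (1) fails, then (4) fails by Example~\ref{unpointed} and (3) fails by Proposition~\ref{pointed}. The remaining implications were proved in Section~\ref{sec-coherence}.
\end{proof}

\section{Application: Every idempotent monad on a combinatorial homotopy category is determined by a set of maps}\label{sec-sets}

We use \Vopenka's principle in the following form \cite[6.3]{AR}: for every family $(K_s)$ of objects of a locally presentable category, indexed by all ordinals, there is a morphism $K_s\to K_t$ for some $s<t$. It implies that there is a proper class of measurable cardinals \cite[Chapter~20]{Jech}.

It also implies that every class $\mathcal K$ of objects of such a category has a \emph{weakly initial subset}, that is, a subset such that each member of $\mathcal K$ receives a morphism from one of its elements. Otherwise we could choose, inductively, objects $K_t\in\mathcal K$ receiving no morphism from any $K_s$ with $s<t$.

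\begin{theorem}\label{small}
Assume \Vopenka's principle. Let $L$ be an Adams localization of a combinatorial model category $\M$. Then there is a set $\Sigma$ of $L$-equivalences such that an object $X$ is local whenever $[f,X]$ is surjective for all $f\in\Sigma$.
\end{theorem}

The choice of $\Sigma$ below is a solution set argument of the usual kind. By itself it gives control over loops only up to conjugation, and Theorem~\ref{key} removes this ambiguity.

\begin{proof}
The statement depends only on $\Ho\M$. By D.~Dugger's theorem \cite{Dugger} we may assume that $\M$ is a left Bousfield localization of a projective model category of simplicial presheaves. Then $\M$ is simplicial, and there is a set $\mathcal A$ of cofibrant objects such that the functors $\hom(A,\,\cdot\,)$, $A\in\mathcal A$, detect weak equivalences between fibrant objects. Enlarge $\mathcal A$ so that it is closed under $A\mapsto A\otimes S^k$ for all $k$.

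Call a cofibration between fibrant and cofibrant objects a \emph{unit} if it is an $L$-equivalence with local codomain. Call the maps
\[
\emptyset\to A,\qquad A\otimes\partial\Delta^1\to A\otimes\Delta^1,\qquad A\to A\otimes S^1
\qquad(A\in\mathcal A)
\]
\emph{test maps}, where $S^1=\Delta^1/\partial\Delta^1$. For a test map $\tau$, the commutative squares from $\tau$ to units form a class of objects in the locally presentable category of arrows of $\M$ under $\tau$. Choose a weakly initial subset for each $\tau$, and let $\Sigma$ be the set of all units occurring in these subsets.

Let $X$ be a fibrant and cofibrant object such that $[f,X]$ is surjective for all $f\in\Sigma$. Choose a unit $\eta\colon X\to Y$. We will show that $\eta$ is a weak equivalence.

Every square from a test map to $\eta$ factors through a square
\[
\begin{array}{ccc}
\bar X&\xrightarrow{\ u\ }&X\\[2pt]
{\scriptstyle\bar\eta}\big\downarrow\phantom{\scriptstyle\bar\eta}&&\phantom{\scriptstyle\eta}\big\downarrow{\scriptstyle\eta}\\[2pt]
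\bar Y&\xrightarrow{\ v\ }&Y
\end{array}
\]
with $\bar\eta\in\Sigma$. By the assumption on $X$ and the homotopy extension property, there is a map $r\colon\bar Y\to X$ with $r\bar\eta=u$. The maps $v$ and $\eta r$ agree on $\bar X$. Since $Y$ is local and $\bar\eta$ is an $L$-equivalence, they are homotopic, although possibly not relative to $\bar X$. We apply this to the three test maps associated with $A\in\mathcal A$.

The first shows that any map $A\to Y$ can be written as $v\bar b$, which is homotopic to $\eta r\bar b$. So $\hom(A,\eta)$ is surjective on components.

Suppose that $a_0,a_1\colon A\to X$ become homotopic in $Y$. The second test map gives maps $\bar a_0,\bar a_1\colon A\to\bar X$ with $u\bar a_j=a_j$, and a homotopy between $\bar\eta\bar a_0$ and $\bar\eta\bar a_1$. Composing it with $r$ gives a homotopy between $a_0$ and $a_1$. So $\hom(A,\eta)$ is injective on components.

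Now let $a\colon A\to X$, and let $\ell\colon A\otimes S^1\to Y$ be a loop based at $\eta a$. The third test map gives $\bar a\colon A\to\bar X$ and a loop $\bar\ell\colon A\otimes S^1\to\bar Y$ based at $\bar\eta\bar a$, with $u\bar a=a$ and $v\bar\ell=\ell$. Then $r\bar\ell$ is a loop based at $a$, and we claim that
\[
[\eta r\bar\ell\,]=[\ell]\quad\text{in }\pi_1(\hom(A,Y),\eta a).
\]
Apply Theorem~\ref{key} with $f=\bar\eta$, $\varphi'=v$ and $Z=\bar X\amalg_A(A\otimes S^1)$, which retracts onto $\bar X$. In this case $P=\pi_1(\hom(A,Y),\eta a)$. The map $(\bar\eta,\bar\ell)\colon Z\to\bar Y$ induces a map
\[
\theta\colon\hom(\bar Y,Y)\longrightarrow\hom(Z,Y)
\]
over $\hom(\bar X,Y)$. The vertices $\theta(v)$ and $\theta(\eta r)$ represent $[\ell]$ and $[\eta r\bar\ell\,]$ in $P$. Applying $\theta$ to loops based at $v$ shows that $\Gamma_0$ fixes $[\ell]$. Hence $\Gamma=\Gamma_0N$ fixes $[\ell]$. A homotopy from $v$ to $\eta r$ restricts on $\bar X$ to an element of $\Gamma$, and its image under $\theta$ shows that $[\eta r\bar\ell\,]$ lies in the $\Gamma$-orbit of $[\ell]$. This proves the claim.

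Thus $\hom(A,\eta)$ is bijective on components and surjective on all fundamental groups. So its homotopy fibres are non-empty and connected, for every $A\in\mathcal A$. If $F$ is such a fibre, then $F^{S^k}$ is a homotopy fibre of $\hom(A\otimes S^k,\eta)$, and is connected too. Hence $F$ is contractible. Therefore $\eta$ is a weak equivalence and $X$ is local.
\end{proof}

\begin{proof}[Proof of Theorem B]
The implication $(1)\Rightarrow(2)$ follows from Theorem~\ref{small}.

Assume (1), and let $L$ be as in (3). Then $L$ is coherent by Theorem~A. Take $\Sigma$ as in Theorem~\ref{small}. If $Y$ is fibrant and local, then $\hom(f,Y)$ is a weak equivalence for all $f\in\Sigma$ by coherence. The converse holds by the choice of $\Sigma$. So $L$ and $L_\Sigma$ have the same local spaces and are isomorphic.

Suppose now that (1) fails. We follow \cite{Prz}. There is a proper class of graphs with no morphisms between distinct members \cite[Chapter~6]{AR}. Prze\'zdziecki constructed a functor from graphs to groups under which the morphisms of graphs correspond bijectively to the conjugacy classes of non-trivial homomorphisms. It provides non-trivial groups $G_\alpha$, indexed by all ordinals, with only trivial homomorphisms $G_\alpha\to G_\beta$ for $\alpha\neq\beta$.

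For a class $J$ of ordinals and a group $\pi$, let $R_J\pi$ be the least normal subgroup such that $\pi/R_J\pi$ receives only trivial homomorphisms from the groups $G_\alpha$, $\alpha\in J$. Write $R\pi$ when $J$ consists of all ordinals. Replacing each component of a space by $K(\pi/R\pi,1)$, where $\pi$ is its fundamental group, defines an Adams localization $L$. Its local spaces are closed under taking loop spaces.

Let $\Sigma$ be any set of $L$-equivalences. The subgroups $R_J\pi$ increase with the set $J$, so they stabilize, and their stable value is $R\pi$. Choose a set $J$ such that $R_J\pi=R\pi$ for every fundamental group $\pi$ of a domain or codomain $X$ of a map in $\Sigma$. Take $\beta\notin J$. For these $\pi$, every homomorphism $\pi\to G_\beta$ kills $R\pi$. Hence $\hom(\eta_X,K(G_\beta,1))$ is a weak equivalence for all such $X$, and so is $\hom(f,K(G_\beta,1))$ for every $f\in\Sigma$. But $K(G_\beta,1)$ is not local. A set $\Sigma$ as in (2) or (3) would consist of $L$-equivalences, so both statements fail.
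\end{proof}

\end{document}
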